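\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

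\begin{document}
\title{Fractional Heat and Wave Equations with Time-independent Noise:\\
Moments of Every Order $p>1$ without Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider space-time fractional equations with a multiplicative, time-independent
Gaussian noise in the Skorohod sense. For every real $p>1$ we find the exact moment asymptotics in
the subcritical case and the exact lifetime of the $L^p(\Omega)$-solution in the critical case.
Neither the fundamental solution nor the covariance has to be nonnegative. The constants are given
by an extremal problem for eigenvalues of complex potentials. We show that the formula found by Chen
and Eisenberg for $p\ge2$ holds for all $p>1$ if and only if the total order of the equation in time
is at most one. For the wave equation, we also confirm in all dimensions the range of solvability
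predicted by Wang, Xia and Zheng.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{E:SPDE}
\begin{cases}
\left(\partial_t^b+\frac\nu2(-\Delta)^{a/2}\right)u(t,x)=I_t^r\big[\sqrt\theta\,u(t,x)\dot W(x)\big],
 & t>0,\ x\in\R^d,\\
u(0,\cdot)=1,\quad\text{and}\quad \partial_tu(0,\cdot)=0\ \text{ if } b>1,
\end{cases}
\end{equation}
where $a,b\in(0,2]$, $r\ge0$ and $\nu,\theta>0$. The operator $\partial_t^b$ is the Caputo
derivative, $I_t^r$ is the Riemann--Liouville integral, and the product is taken in the Skorohod
sense. The noise is centered Gaussian with
$\E[W(\phi)W(\psi)]=\int\hat\phi\,\overline{\hat\psi}\,\ud\mu$, where
$\hat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\ud x$. Its covariance $\gamma$ is the Fourier transform of
$\mu$. We write $G$ for the fundamental solution, $A(\xi)=\frac\nu2|\xi|^a$ for the symbol of
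$A=\frac\nu2(-\Delta)^{a/2}$, and $\jp\xi=(1+|\xi|^2)^{1/2}$.

Throughout, $\mu(\ud\xi)=\varphi(\xi)\ud\xi$, where $\varphi$ is even, locally integrable, positive
almost everywhere, and homogeneous of degree $\alpha-d$ for some $\alpha>0$. We put
\[
\kappa:=2(b+r)-b\alpha/a .
\]

\begin{assumption}[Noise]\label{A:Noise}
(i) There is $\alpha_*\in[0,\alpha]$ such that $\alpha+\alpha_*<2a$ and
$\mu(B(\eta,1))\le C\jp\eta^{\alpha_*}$ for all $\eta\in\R^d$.
(ii) If $b=2$, then $a=2$, $\varphi(\xi)=c|\xi|^{\alpha-d}$ and $\kappa>1$.
\end{assumption}

\begin{example}[Noises]
One can take $\alpha_*=0$ for white noise, where $\alpha=d$, and for the products of Riesz kernels
used in \cite{CE}. For $\varphi=c|\xi|^{\alpha-d}$ one can take $\alpha_*=(\alpha-d)_+$. For
fractional noise, $\varphi=c\prod_i|\xi_i|^{1-2H_i}$ with $H_i\in(0,1)$, one has
$\alpha=\sum_i(2-2H_i)$ and $\alpha_*=\sum_i(1-2H_i)_+$.
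\end{example}

Equation \eqref{E:SPDE} with $b<2$ was studied by Chen and Eisenberg \cite{CE}, following the work of
Balan, L.~Chen and X.~Chen \cite{BCC} on the wave equation in dimensions $d\le3$. They assume that
$G\ge0$, that $\gamma$ is a product of Riesz kernels, and that $p\ge2$. For $\kappa>1$ they compute
the asymptotics of $\Norm{u(t,x)}_p$, the norm in $L^p(\Omega)$, in terms of
\begin{equation}\label{E:rho}
\rho:=\nu^{-\alpha/a}\mathcal M^{2-\alpha/a},\qquad
\mathcal M:=\sup_{\Norm g_{L^2}=1}\Big\{\big\|\widehat{g^2}\big\|_{L^2(\mu)}
-\tfrac12\big\|(-\Delta)^{a/4}g\big\|_{L^2}^2\Big\},
\end{equation}
with $g$ real. For $\kappa=1$ they construct an $L^p(\Omega)$-solution for
$t<1/(2\theta(p-1)\rho)$, and they show that this time is optimal when $p=2$.

For the heat equation, Feynman--Kac methods give the asymptotics and the blow-up times, also for
rough noise \cite{Chen17,Chen19,CDOT,CHSS}. L\^e \cite{Le} observed that the lower bound of
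\cite{Chen17} holds for all $p>1$. He obtained the matching upper bound from the second moment by
hypercontractivity, which requires $p\ge2$. Quastel, Ram\'irez and Vir\'ag \cite{QRV} continued the
solution with planar white noise past its $L^2$ lifetime as an element of $L^1(\Omega)$. Recently
Wang, Xia and Zheng \cite{WXZ} treated the wave equation with $\varphi=c|\xi|^{\alpha-d}$ for $d=1$,
$1<\alpha<5/2$ and $p\ge2$. They note that their arguments extend to $\alpha\le2$ in any dimension,
and they expect the range of solvability to be $\alpha<\min(3,(d+4)/2)$. See also \cite{BCW} for
time-dependent noise and \cite{GSW} for the Stratonovich equation. We know of no exact upper bound
for \eqref{E:SPDE} with $1<p<2$, even for the heat equation, and of no exact asymptotics for $b<2$
when $G$ changes sign.

\medskip
Our results involve a new family of constants. Let $\cH=L^2(\mu;\CC)$, with norm $\Norm\cdot$. Call
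$h\in\cH$ \emph{real} if $h(-\xi)=\overline{h(\xi)}$, and \emph{imaginary} if $ih$ is real. Every $h$
is uniquely $h_1+ih_2$ with $h_1,h_2$ real, and we set
\[
Q_p(h):=\Norm{h_1}^2+(p-1)\Norm{h_2}^2 .
\]
Let $D_\ell=\{\xi:|\xi|\le\ell,\ \varphi(\xi)\le\ell\}$, and let $\cH_0$ consist of those $h\in\cH$
that vanish outside some $D_\ell$. For $h\in\cH_0$ the potential
\[
V_h(x):=\int e^{ix\cdot\xi}h(\xi)\mu(\ud\xi)
\]
belongs to every Sobolev space $H^k(\R^d)$, and it is real when $h$ is. Let $\Sigma(h)$ be the set of
$\lambda$ with $\Re\lambda>0$ for which
\begin{equation}\label{E:eig}
\lambda^r(\lambda^b+A)\psi=V_h\psi
\end{equation}
has a nonzero solution $\psi\in H^a(\R^d)$. Let $\Lambda(h)=\sup\{\Re\lambda:\lambda\in\Sigma(h)\}$,
with $\sup\emptyset=0$. Define
\begin{equation}\label{E:rhop}
\rho_p:=\sup_{0\ne h\in\cH_0}\frac{\Lambda(h)^\kappa}{Q_p(h)}\quad(1<p<\infty),\qquad
\rho_\infty:=\sup_{\substack{0\ne h\in\cH_0\\ h\text{ real}}}\frac{\Lambda(h)^\kappa}{\Norm h^2},\qquad
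\bar\rho:=\lim_{p\downarrow1}\,(p-1)\rho_p .
\end{equation}
The last limit exists by monotonicity. Solutions are defined in Definition \ref{D:Sol}. For $p\ge2$
they are the usual sums of the chaos expansion.

\begin{theorem}[Solvability]\label{T:solv}
Suppose that Assumption \ref{A:Noise} holds, and let $1<p<\infty$.
\begin{enumerate}
\item[(1)] If $\kappa>1$, then \eqref{E:SPDE} has a unique $L^p(\Omega)$-solution at every time.
\item[(2)] If $\kappa=1$, it has a unique $L^p(\Omega)$-solution at every time $t<T_p$, and none at
any time $t>T_p$, where
\[
T_p:=\frac1{2\theta(p-1)\rho_p}.
\]
\item[(3)] If $\kappa<1$, it has no $L^p(\Omega)$-solution at any time $t>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Asymptotics]\label{T:asym}
Suppose that Assumption \ref{A:Noise} holds and $\kappa>1$. Put
\[
\beta:=\frac\kappa{\kappa-1},\qquad t_p:=(p-1)^{1/\kappa}t,\qquad
\mathcal C(y):=\frac{\kappa-1}2\Big(\frac2\kappa\Big)^\beta(\theta y)^{\beta-1}.
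\]
Then, for every $p_0>1$ and $x\in\R^d$,
\begin{equation}\label{E:asym}
\lim_{t_p\to\infty,\ p\ge p_0}\Big(t_p^{-\beta}\log\Norm{u(t,x)}_p-\mathcal C(\rho_p)\Big)=0 .
\end{equation}
Moreover, $\lim_{t\to\infty}t^{-\beta}\log\E|u(t,x)|=\mathcal C(\bar\rho)$.
\end{theorem}

The formulas of \cite{CE} are those above with $\rho$ in place of $\rho_p$. The next theorem compares
the two constants.

\begin{theorem}[The constants]\label{T:const}
Under Assumption \ref{A:Noise}, the map $p\mapsto\rho_p$ is continuous and nonincreasing on
$(1,\infty]$, and $0<\rho\le\rho_p<\infty$.
\begin{enumerate}
\item[(1)] We have $\rho_p=\rho$ in each of the following cases:
\begin{enumerate}
\item[(a)] $b+r\le1$ and $p>1$;
\item[(b)] $b\alpha\le2a$ and $p\ge2$;
\item[(c)] $G\ge0$, $\gamma$ is a nonnegative measure, and $p\ge2$;
\item[(d)] $r=0$ and $p=\infty$.
\end{enumerate}
\item[(2)] If $b+r>1$, then $\bar\rho>0$. In particular $\rho_p>\rho$ for all $p$ close to $1$.
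\end{enumerate}
\end{theorem}

Case (c) recovers the theorems of \cite{CE} and shows that their existence time is optimal for every
$p\ge2$.\footnote{The endpoint $r=1/2$ of the critical case in the first version of \cite{CE} gives
$\alpha=2a$ and is excluded here. There the kernel $F_1(t,\xi)$ of Section \ref{SS:sol} is of order
$|\xi|^{-a}$ at infinity, so the first chaos already has infinite variance.}
By (a) and (2), their formulas hold for all $p>1$ exactly when $b+r\le1$. We also obtain the range
predicted in \cite{WXZ}, which for $d\ge2$ reads $\alpha<3$.

\begin{corollary}\label{C:wave}
Let $a=b=2$, $r=0$, $d\ge2$ and $\varphi=c|\xi|^{\alpha-d}$ with $\alpha>0$. Then \eqref{E:SPDE} has
an $L^2(\Omega)$-solution at every time if and only if $\alpha<3$. In that case Theorem \ref{T:asym}
applies.
\end{corollary}

\begin{remark}
We do not treat the time $t=T_p$, nor local existence when $b=2$ and $\kappa=1$. Outside cases (a)--(d)
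our constant is given in general only by \eqref{E:rhop}. In particular, we do not decide whether
$\rho_2=\rho$ always holds.
\end{remark}

Several ingredients of the proofs come from earlier work. Lower bounds by testing against real Wick
exponentials appear in \cite{BCC}, and in terms of deterministic equations with a potential in
\cite{BCW,WXZ}. Balan, Chen and Wang \cite{BCW} bound the \emph{second} moment by combining a complex
Gaussian potential with Gaussian isoperimetry. The ultraviolet cutoff in Fock space is modelled on
the study of the polaron \cite{LT}. What we add is a contour shift which makes the isoperimetric
bound sharp for every $p>1$ (Lemma \ref{L:Gauss}), a summation of the possibly divergent chaos series
by polynomial approximation (Proposition \ref{P:key}), and a lower bound by complex potentials (Lemma
\ref{L:growth}).

Section \ref{S:ex} contains examples. Section \ref{S:pre} collects the deterministic estimates and
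proves Theorem \ref{T:const} except for its part (2). Solutions are constructed in Section
\ref{S:exist}, using a proposition that is proved in Section \ref{S:upper} together with the upper
bound. Section \ref{S:lower} gives the lower bound and completes all the proofs. One kernel estimate
is left to the appendix.

\section{Examples on solvability and asymptotics}\label{S:ex}

\subsection{Examples on solvability}

\begin{example}[Critical heat equation]
Let $b=1$, $r=0$ and $\alpha=a$. This includes $a=2$ with planar white noise. By case (a),
$T_p=T_2/(p-1)$ for all $p>1$, where $T_2=\nu/(2\theta\mathcal M)$. So at every time $t$, also after
the chaos series has ceased to converge in $L^2(\Omega)$, there is a solution, and
\[
\E|u(t,x)|^p<\infty\ \text{ if } p<1+T_2/t,\qquad \E|u(t,x)|^p=\infty\ \text{ if } p>1+T_2/t .
\]
\end{example}

\begin{example}[Diffusion-wave equations]
Let $r=0$, $1<b\le3/2$ and $\gamma(x)=|x|^{-\alpha}$ with $\alpha=a(2b-1)/b<d$. Then $\kappa=1$ and
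$b\alpha\le2a$. By case (b), $T_p=1/(2\theta(p-1)\rho)$ for $p\ge2$, whatever the sign of $G$. In
contrast with the heat equation, $\sup_{p>1}T_p=1/(2\theta\bar\rho)$ is finite.
\end{example}

\subsection{Examples on asymptotics}

For white noise with $d=1$ and $a=2$ one has $\mathcal M=\frac34\,6^{-1/3}$; see \cite{CE}.

\begin{example}[Heat equation with white noise]
For $a=2$, $b=d=\alpha=1$, $r=0$ and every $p>1$,
\[
\lim_{t\to\infty}t^{-3}\log\E|u(t,x)|^p=\frac{p(p-1)^2\theta^2}{24\nu}.
\]
\end{example}

\begin{example}[Wave equation with white noise]
Let $a=b=\nu=2$, $r=0$ and $d=\alpha=1$. Then $\rho=3/16$ and $\Norm h=\Norm{V_h}_{L^2}$. By Theorem
\ref{T:const} there is $p_c\in(1,2]$ such that $\rho_p=\rho$ exactly when $p\ge p_c$. We claim that
\[
13/9\le p_c\le5/3 .
\]
For $\lambda=1+i\tau$, the function $\psi=(\cosh x)^{-\lambda}$ solves \eqref{E:eig} with potential
$\lambda(\lambda+1)(\cosh x)^{-2}$, which is admissible by Lemma \ref{L:spec}. Hence
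\[
1/\rho_p\le\tfrac43\big[(2-\tau^2)^2+9(p-1)\tau^2\big].
\]
If $p<13/9$, this is less than $16/3$ for small $\tau\ne0$. For $p=5/3$ we use \eqref{E:range} below,
where now $m(S)^2=16\sqrt S/3^{3/2}$. The minimum over $\tau$ of $(1+S-\tau^2)^2+\frac83\tau^2$ is
$(1+S)^2$ if $S\le1/3$, and $\frac83(S+\frac13)$ otherwise. Both are at least $m(S)^2$, so
$\rho_{5/3}=\rho$. Finally, the choice $\tau^2=2$ gives $\bar\rho\ge1/24$. Thus, although
$\E u(t,x)=1$,
\[
\lim_{t\to\infty}t^{-3/2}\log\E|u(t,x)|\ge\sqrt\theta/9 .
\]
\end{example}

\section{Some preliminaries}\label{S:pre}

\subsection{Chaos expansion and the notion of solution}\label{SS:sol}

We refer to \cite{Janson} for Gaussian analysis. Regard $W$ as an isonormal process on the real
elements of $\cH$, and extend it complex linearly. Then
$\E[W(h)W(k)]=[h,k]:=\int h(\xi)k(-\xi)\mu(\ud\xi)$. Let $I_n$ be the multiple integrals. The series
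\[
\mathcal E(h):=e^{W(h)-[h,h]/2}=\sum_{n\ge0}I_n(h^{\otimes n})/n!
\]
converges in $L^q(\Omega)$ for all $q<\infty$. Nelson's inequality states that if $Z_n$ lies in the
$n$th chaos and $1<q\le p$, then
\begin{equation}\label{E:Nelson}
\Big\|\sum_n\Big(\frac{q-1}{p-1}\Big)^{n/2}Z_n\Big\|_p\le\Big\|\sum_nZ_n\Big\|_q .
\end{equation}

We have $\hat G(t,\xi)=t^{b+r-1}E_{b,b+r}(-A(\xi)t^b)$, where $E_{b,b+r}$ is the Mittag-Leffler
function; see \cite{CHN,Pod}. It satisfies $|\hat G(t,\xi)|\le Ct^{b+r-1}$, and its Laplace transform
in $t$ is
\[
R_\lambda(\xi):=\frac1{\lambda^r(\lambda^b+A(\xi))},\qquad\Re\lambda>0 .
\]
For $b=2$ these facts follow from $\hat G=I_t^r[\sin(t\sqrt A)/\sqrt A\,]$. We also write $R_\lambda$
for the Fourier multiplier. If $b<2$, then $|\lambda^b+A|\ge c(|\lambda|^b+A)$. If $b=2$, we factor
$\lambda^2+A=(\lambda+i\sqrt A)(\lambda-i\sqrt A)$. In both cases
\begin{equation}\label{E:symbol}
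|\lambda^b+A(\xi)|\ge c\,(\Re\lambda)^{b/2}\big(|\lambda|^b+A(\xi)\big)^{1/2}.
\end{equation}

Put $\eta_k=\xi_1+\dots+\xi_k$, and let $F_n(t,\xi_1,\dots,\xi_n)$ be the convolution in time of
$1,\hat G(\cdot,\eta_1),\dots,\hat G(\cdot,\eta_n)$. For $n\ge1$ and any $\sigma>0$,
\begin{equation}\label{E:Fn}
F_n(t,\xi)=\frac1{2\pi i}\int_{\Re\lambda=\sigma}e^{\lambda t}\prod_{k=1}^nR_\lambda(\eta_k)\frac{\ud\lambda}\lambda,
\qquad |F_n(t,\xi)|\le\frac{C^nt^{n(b+r)}}{\Gamma(n(b+r)+1)} .
\end{equation}
Picard iteration of \eqref{E:SPDE} gives the formal series $\sum_n\theta^{n/2}u_n(t,x)$, where
$u_0=1$, $u_n(t,x)=I_n(f_n(t,x))$ and $f_n(t,x)=e^{-i\eta_n\cdot x}F_n(t,\cdot)$. If
$\sqrt\theta\dot W$ is replaced by $V_h$ with $h\in\cH_0$, the same iteration gives the deterministic
mild solution
\[
v_h(t,x):=1+\sum_{n\ge1}\int e^{i\eta_n\cdot x}F_n(t,\xi)\prod_{k=1}^nh(\xi_k)\mu(\ud\xi_k).
\]
Since $h\in L^1(\mu)$, \eqref{E:Fn} shows that $z\mapsto v_{zh}(t,x)$ is entire and
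\begin{equation}\label{E:order}
|v_{zh}(t,x)|\le C\exp\big(C_h\,t\,|z|^{1/(b+r)}\big).
\end{equation}

\begin{definition}\label{D:Sol}
Let $p>1$. An \emph{$L^p(\Omega)$-solution at time $t$} is a family of $\sigma(W)$-measurable variables
$u(t,x)\in L^p(\Omega)$, $x\in\R^d$, such that
\begin{equation}\label{E:S}
\E[u(t,x)\mathcal E(h)]=v_{\sqrt\theta h}(t,x)\qquad\text{for all }h\in\cH_0 .
\end{equation}
\end{definition}

Testing a Skorohod integral against $\mathcal E(h)$ replaces $\dot W$ by $V_h$. So \eqref{E:S} is the
mild equation in weak form. Expanding in powers of $h$, we see that \eqref{E:S} holds exactly when the
$n$th chaos component of $u(t,x)$ is $\theta^{n/2}u_n(t,x)$ for every $n$. Polynomials are dense in
the dual of $L^p$, so the solution is unique. For $p\ge2$ it is the $L^2$ sum of the chaos series, as
in \cite{BCC,CE}. By stationarity, its existence and its law do not depend on $x$.

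For $c>0$ let $h^{(c)}(\xi)=c^{b+r-b\alpha/a}h(c^{-b/a}\xi)$, so that
$V_{h^{(c)}}(x)=c^{b+r}V_h(c^{b/a}x)$. From $R_{c\lambda}(c^{b/a}\xi)=c^{-b-r}R_\lambda(\xi)$ and the
homogeneity of $\varphi$ we get
\begin{gather}
Q_p(h^{(c)})=c^\kappa Q_p(h),\qquad\Sigma(h^{(c)})=c\,\Sigma(h),\qquad
v_{h^{(c)}}(t,x)=v_h(ct,c^{b/a}x),\label{E:scale}\\
\Norm{f_n(ct,0)}=c^{\kappa n/2}\Norm{f_n(t,0)},\qquad
\big(u_n(ct,0)\big)_n\overset{\rm law}=\big(c^{\kappa n/2}u_n(t,0)\big)_n .\label{E:scaleu}
\end{gather}

\subsection{Resolvent estimates}

From now on Assumption \ref{A:Noise} is in force. It implies $\kappa>0$ and $\alpha_*<a$. Fix $s$ with
$\alpha_*<2s<\min(a,2a-\alpha)$, so that $0<s<1$. On $H^s=H^s(\R^d)$ we use the norms
\[
\Norm\psi_\lambda^2:=(2\pi)^{-d}\int m_\lambda(\eta)^{2s}|\hat\psi(\eta)|^2\ud\eta,\qquad
m_\lambda(\eta):=\jp{|\lambda|^{-b/a}\eta},
\]
and we use the same symbol for operator norms. For $|\lambda|\ge\delta$ we have
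$\Norm\psi_{L^2}\le\Norm\psi_\lambda\le C_\delta\Norm\psi_{H^s}$. Interpolation between $s=0$ and $s=1$
gives
\begin{equation}\label{E:mult}
\Norm{V\psi}_\lambda\le C_\delta\Norm V_{C^1}\Norm\psi_\lambda .
\end{equation}

\begin{lemma}\label{L:basic}
There is $\varepsilon\in(0,b/2]$ such that, for $\Re\lambda>0$ and $\eta\in\R^d$,
\[
\int m_\lambda(\eta+\xi)^{2s}|R_\lambda(\eta+\xi)|^2\mu(\ud\xi)
\le C(\Re\lambda)^{2\varepsilon-\kappa}|\lambda|^{-2\varepsilon}m_\lambda(\eta)^{\alpha_*}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $|\lambda|=1$. Put $\sigma=\Re\lambda$. Homogeneity gives
$\mu(B(\eta,L))\le CL^\alpha\jp\eta^{\alpha_*}$ for $L\ge1$. Summing over dyadic $L$, we get
\begin{equation}\label{E:dyadic}
\int\jp{\eta+\xi}^{2s-2a}\mu(\ud\xi)\le C\jp\eta^{\alpha_*}.
\end{equation}
If $b<2$, then $|R_\lambda(\xi)|\le C\jp\xi^{-a}$, and any $\varepsilon\le\kappa/2$ works.

Let $a=b=2$. Then $|\lambda^2+A|\ge c(\sigma+|\sqrt A-1|)(1+\sqrt A)$. Put
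$B_y=\{\xi:|\sqrt{A(\eta+\xi)}-1|\le y\}$ for $y\le1/2$. The integral outside $B_{1/2}$ is controlled
by \eqref{E:dyadic}. If $\alpha\le1$, the integral over $B_{1/2}$ is at most
$C\sigma^{-2}\jp\eta^{\alpha_*}$, which suffices because $\kappa\ge3$. If $\alpha>1$, we claim that
$\mu(B_y)\le Cy\jp\eta^{\alpha_*}$. For $\alpha\ge d$ this holds because $B_y$ has volume at most $Cy$
and $\varphi\le C\jp\eta^{\alpha-d}\le C\jp\eta^{\alpha_*}$ on it. For $1<\alpha<d$, the set
$B_y\cap B(0,2^{-j})$ has volume at most $Cy2^{-j(d-1)}$, so
$\mu(B_y)\le Cy\sum_{j\ge0}2^{-j(\alpha-1)}$. This proves the claim. Summing over dyadic $y\ge\sigma$
bounds the integral over $B_{1/2}$ by $C\sigma^{-1}\jp\eta^{\alpha_*}$, which suffices because
$\kappa>1$.
\end{proof}

Let $\mathcal Y$ be a Hilbert space. For a $\mathcal Y$-valued function $\psi$, put
$(M\psi)(x)(\xi)=e^{-ix\cdot\xi}\psi(x)$. Let $M_\ell\psi$ be the same function multiplied by
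$1_{D_\ell^c}(\xi)$. The Fourier transform of $R_\lambda M\psi$ in $x$ is
$R_\lambda(\eta)\hat\psi(\eta+\xi)$.

\begin{lemma}\label{L:op}
Let $\delta>0$. As operators from $H^s(\R^d;\mathcal Y)$ to $H^s(\R^d;\cH\otimes\mathcal Y)$,
\[
\Norm{R_\lambda M}_\lambda\le C_\delta|\lambda|^{-\varepsilon}\quad\text{and}\quad
\Norm{R_\lambda M_\ell}_\lambda\le\omega_\ell\qquad\text{for }\Re\lambda\ge\delta,
\]
where $\omega_\ell=\omega_\ell(\delta)\to0$ as $\ell\to\infty$. The constants do not depend on
$\mathcal Y$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{L:basic} and Fubini's theorem. It reduces the second bound to
$\lambda$ in a compact set. There
\[
\Norm{R_\lambda M_\ell}_\lambda^2\le C\sup_\eta\,\jp\eta^{-2s}\int_{D_\ell^c}\jp{\eta+\xi}^{2s-2a}\mu(\ud\xi).
\]
Choose $s'>0$ so small that $\alpha_*\le2s-2s'$ and \eqref{E:dyadic} holds with $s+s'$ in place of
$s$. If $|\xi|>L$, then $\jp\eta\jp{\eta+\xi}\ge L/2$, so these $\xi$ contribute at most $CL^{-2s'}$.
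The others contribute at most $C\mu(B(0,L)\setminus D_\ell)$. Let $\ell\to\infty$ and then
$L\to\infty$.
\end{proof}

For $h\in\cH$ define the operator $K_\lambda(h)\psi:=[h,R_\lambda M\psi]$ on $H^s$. For
$\Re\lambda\ge\delta$,
\begin{equation}\label{E:K}
\Norm{K_\lambda(h)}_\lambda\le C_\delta|\lambda|^{-\varepsilon}\Norm h,\qquad
\Norm{K_\lambda(h)-K_\lambda(h1_{D_\ell})}_\lambda\le\omega_\ell\Norm h .
\end{equation}
If $h\in\cH_0$, then $K_\lambda(h)=R_\lambda V_h$. This operator is compact by Rellich's theorem,
since $V_h$ vanishes at infinity. So $K_\lambda(h)$ is compact for all $h\in\cH$. It is holomorphic in
$\lambda$, because $R_\lambda/R_1$ is a holomorphic family of bounded multipliers. We extend $\Sigma$
and $\Lambda$ to $\cH$ by
\[
\Sigma(h)=\{\lambda:\Re\lambda>0,\ 1-K_\lambda(h)\text{ is not invertible}\}.
\]
A dilation conjugates $K_\lambda(h)$ to $K_{c\lambda}(h^{(c)})$ and carries $\Norm\cdot_\lambda$
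isometrically to $\Norm\cdot_{c\lambda}$. In particular, the first two identities in \eqref{E:scale}
remain true.

\begin{lemma}\label{L:spec}
For $h\in\cH$ and $\delta>0$, the set $\Sigma(h)\cap\{\Re\lambda\ge\delta\}$ is finite. The function
$\Lambda$ is lower semicontinuous on $\cH$. The suprema in \eqref{E:rhop} are finite, and they do not
change if $\cH_0$ is replaced by $\cH$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{E:K} and the analytic Fredholm theorem \cite[Theorem VI.14]{RS}.
Let $h_n\to h$ and $\lambda_0\in\Sigma(h)$, and take a small circle around $\lambda_0$ that misses
$\Sigma(h)$. For large $n$ the operators $(1-K_\lambda(h_n))^{-1}$ are uniformly bounded on the circle.
Suppose that infinitely many of them have no pole inside. By the maximum principle these are uniformly
bounded at $\lambda_0$, so $1-K_{\lambda_0}(h)$ is invertible, which is false. This gives the
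semicontinuity. Applying it to $h1_{D_\ell}\to h$ shows that $\cH_0$ may be replaced by $\cH$. Finally,
$\Lambda(h)=1$ implies $\Norm h\ge1/C$ by \eqref{E:K}, so the suprema are finite by scaling.
\end{proof}

\begin{lemma}\label{L:compact}
Let $(h_n)$ be bounded in $\cH$. Suppose that $\Re\lambda_n=1$, $\Norm{\psi_n}_{\lambda_n}=1$ and
$\Norm{\psi_n-K_{\lambda_n}(h_n)\psi_n}_{\lambda_n}\to0$. Then there are $j_n\in\Z^d$ such that a
subsequence of $e^{ij_n\cdot\xi}h_n$ converges weakly to some $h$ with $\Lambda(h)\ge1$.
\end{lemma}

\begin{proof}
By \eqref{E:K} the $\lambda_n$ are bounded. So we may assume that $\lambda_n\to\lambda$ and work with
a fixed norm on $H^s$. Choose $\ell$ with $\omega_\ell\sup_n\Norm{h_n}\le1/4$, and let $V_n$ be the
potential of $h_n1_{D_\ell}$. Then $\Norm{V_n\psi_n}_{L^2}\ge c>0$ for large $n$. With
$\square=[0,1]^d$, Sobolev's inequality gives
$\sum_{j\in\Z^d}\sup_{j+\square}|V_n|^2\le C\Norm{V_n}_{H^d}^2\le C'$. Hence
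$\Norm{\psi_n}_{L^2(j_n+\square)}\ge c'>0$ for some $j_n$.

Translate by $j_n$ and pass to a subsequence. Then $h_n\rightharpoonup h$ in $\cH$, and
$\psi_n\rightharpoonup\psi$ in $H^s$ with $\psi\ne0$ by Rellich's theorem. For each fixed $\ell$, the
potentials of $h_n1_{D_\ell}$ converge boundedly and pointwise to that of $h1_{D_\ell}$. Thus
$K_{\lambda_n}(h_n1_{D_\ell})\psi_n\rightharpoonup K_\lambda(h1_{D_\ell})\psi$. Letting $\ell\to\infty$
and using \eqref{E:K}, we get $\psi=K_\lambda(h)\psi$.
\end{proof}

Multiplication by $e^{ij\cdot\xi}$ preserves the norms of the real and imaginary parts of $h$, and
these norms are weakly lower semicontinuous.

\begin{lemma}\label{L:res}
Let $1<p<\infty$ and $\rho''>\rho_p$. There are $L_0>1$, $\tau\in(0,1)$ and $C_0<\infty$ such that the
domain
\[
\cO:=\{z\in\CC:\ |z|<L_0,\ \operatorname{dist}(z,[1,\infty))>\tau\}
\]
has the following property. If $\Re\lambda>0$, $\rho''Q_p(h)\le(\Re\lambda)^\kappa$ and $z\notin\cO$,
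then $z-K_\lambda(h)$ is invertible and $\Norm{(z-K_\lambda(h))^{-1}}_\lambda\le C_0$.
\end{lemma}

\begin{proof}
By scaling we may take $\Re\lambda=1$. Suppose that there is no uniform bound at $z=1$. By the Fredholm
alternative and Lemma \ref{L:compact}, there is then $h$ with $\Lambda(h)\ge1$ and
$Q_p(h)\le1/\rho''$. This contradicts $\rho''>\rho_p$. Since $z-K_\lambda(h)=z(1-K_\lambda(h/z))$, the
bound at $z=1$ extends to all $z\ge1$. A Neumann series extends it to a uniform neighbourhood of
$[1,\infty)$. Finally, take $L_0$ larger than $1+\sup\Norm{K_\lambda(h)}_\lambda$.
\end{proof}

\subsection{The variational constants}\label{SS:const}

Put $\vartheta=\alpha/(2a)\in(0,1)$ and
\[
m(S):=\inf_{y>0}y^{\vartheta-1}(y+S)=\frac{S^\vartheta}{\vartheta^\vartheta(1-\vartheta)^{1-\vartheta}}\le1+S .
\]
Let $\varrho$ be the supremum of $\|\widehat{g^2}\|^2$ over real $g\in H^{a/2}$ with
$\jp{(1+A)g,g}=1$. The dilation $g\mapsto L^{d/2}g(L\,\cdot)$ multiplies $\|\widehat{g^2}\|$ by
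$L^{\alpha/2}$ and $\jp{Ag,g}$ by $L^a$. So $\varrho$ is the best constant in
\begin{equation}\label{E:GN}
\big\|\widehat{|g|^2}\big\|\le\sqrt\varrho\;m(\jp{Ag,g}),\qquad\Norm g_{L^2}=1 .
\end{equation}
This also holds for complex $g$: split $g$ into real and imaginary parts before dilating. The same
dilations give
$\mathcal M=\sup_{S>0}\{\sqrt\varrho\,m(S)-S/\nu\}=(\sqrt\varrho\,\nu^\vartheta)^{1/(1-\vartheta)}$.
Thus $\varrho=\rho$.

\begin{proof}[Proof of Theorem \ref{T:const}, except for part (2)]
Let $g$ be real with $\jp{(1+A)g,g}=1$. For large $\ell$ put $k=1_{D_\ell}\widehat{g^2}$ and
$h=k/\Norm k^2$. Then $h$ is real and $\int V_hg^2=1$. The compact self-adjoint operator
$(1+A)^{-1/2}V_h(1+A)^{-1/2}$ on $L^2$ therefore has an eigenvalue $z\ge1$. This means that
$1\in\Sigma(h/z)$, so $\rho_\infty\ge\Norm k^2$. It follows that $0<\rho\le\rho_\infty\le\rho_p$.

The function $1/\rho_p=\inf\{Q_p(h):\Lambda(h)=1\}$ is nondecreasing and concave in $p$, hence
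continuous on $(1,\infty)$. Take almost minimizing $h_n$ for a sequence $p_n\to\infty$. Their imaginary
parts tend to zero. Lemma \ref{L:compact} gives a real $h$ with $\Lambda(h)\ge1$ and
$\Norm h^2\le\lim1/\rho_{p_n}$. This proves continuity at $\infty$.

For part (1), let $h\in\cH_0$ and $\lambda\in\Sigma(h)$ with $\Re\lambda=1$. By scaling it suffices to
show that $\rho Q_p(h)\ge1$. Let $\psi$ solve \eqref{E:eig} with $\Norm\psi_{L^2}=1$. Put
$S=\jp{A\psi,\psi}>0$ and $w=\lambda^r(\lambda^b+S)$. Then $w=\int V_h|\psi|^2$. Applying \eqref{E:GN}
to the real and imaginary parts of this identity, we get
\begin{equation}\label{E:range}
\rho\,Q_p(h)\,m(S)^2\ge(\Re w)^2+(p-1)(\Im w)^2 .
\end{equation}
Write $\lambda=|\lambda|e^{i\omega}$, so that $\cos\omega=1/|\lambda|$. The Taylor series of
$-\log\cos\omega$ has nonnegative coefficients. Hence $\cos(c\omega)\ge|\lambda|^{-c^2}$, and in
particular $\Re\lambda^c\ge1$, for $0\le c\le1$.

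(a) Here $\Re w\ge1+S\ge m(S)$.

(b) Since $p\ge2$ and $|\lambda|\ge1$, it suffices to show that $|\lambda^b+S|\ge m(S)$. For $b\le1$,
take the real part. For $b>1$, put $c=b-1$ and use the weighted arithmetic-geometric mean inequality:
\[
|\lambda^b+S|\ge\Re\big(e^{-ic\omega}(\lambda^b+S)\big)\ge|\lambda|^c+S|\lambda|^{-c^2}
\ge m(S)|\lambda|^{c(1-b\vartheta)}\ge m(S).
\]

(c) Since $\gamma\ge0$, we have $\|\hat f\|\le\|\widehat{|f|}\|$ for $f\in L^1$. Indeed, this is clear
in physical space after convolution with a Gaussian, which is then removed by monotone convergence.
Choosing $f$ with $|f|=g^2$ and $V_hf=|V_h|g^2$, we get
$\int|V_h|g^2\le\sqrt\rho\Norm h\jp{(1+A)g,g}$ for real $g$. Since $G\ge0$, the kernel of $R_\lambda$
is dominated by that of $R_1$. So $g:=R_1(|V_h\psi|)\ge|\psi|$, and
\[
\jp{(1+A)g,g}=\int|V_h\psi|\,g\le\int|V_h|g^2\le\sqrt\rho\,\Norm h\jp{(1+A)g,g}.
\]
Thus $\rho Q_p(h)\ge\rho\Norm h^2\ge1$.

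(d) If $h$ is real and $r=0$, then $\lambda^b=w-S$ is real. So $\lambda=1$ and $w=1+S\ge m(S)$.
\end{proof}

\section{Existence and uniqueness of the solution}\label{S:exist}

Uniqueness was shown after Definition \ref{D:Sol}. We take $x=0$.

\begin{proof}[Proof of part (1) of Theorem \ref{T:solv}]
Let $\Re\lambda=1$. Insert the factor $m_\lambda(\eta_n)^{2s}\ge1$ and apply Lemma \ref{L:basic} to
$\xi_n,\dots,\xi_1$ in turn. This shows that $\prod_kR_\lambda(\eta_k)$ has norm at most
$(C|\lambda|^{-\varepsilon})^n$ in $\cH^{\otimes n}$. By \eqref{E:Fn}, $\Norm{f_n(t,0)}\le C^ne^t$. Use
this at $t=n$ and rescale by \eqref{E:scaleu}. Together with \eqref{E:Nelson}, we obtain
\begin{equation}\label{E:crude}
\Norm{u_n(t,0)}_p\le(p^nn!)^{1/2}(Ct/n)^{\kappa n/2}.
\end{equation}
If $\kappa>1$, the series $\sum_n\theta^{n/2}u_n(t,0)$ therefore converges in every $L^p(\Omega)$.
\end{proof}

When $\kappa=1$ and $p<2$, we must reach times at which this series diverges, so we use a summation
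method. Fix $p\in(1,\infty)$ and $\rho'>\rho''>\rho_p$. Let $\cO$ be given by Lemma \ref{L:res}, and
put
\begin{equation}\label{E:Psi}
\Psi(t):=\sup_{\sigma\ge0}\Big\{\sigma t-\frac{\sigma^\kappa}{2\theta(p-1)\rho'}\Big\}.
\end{equation}
If $\kappa>1$, then $\Psi(t)=\mathcal C(\rho')t_p^\beta$. If $\kappa=1$ and
$2\theta(p-1)\rho't\le1$, then $\Psi(t)=0$. The following estimate is proved in Section \ref{S:upper}.

\begin{proposition}\label{P:key}
Let $\kappa\ge1$ and $c_0,\delta>0$. There is $C<\infty$ with the following property. If $N\ge1$,
$t^\kappa\le c_0N^{\kappa-1}$, and $\Phi(z)=\sum_{n=1}^Nc_nz^n$ satisfies $|\Phi|\le1$ on $\cO$, then
\[
\Big\|\sum_{n=1}^Nc_n\theta^{n/2}u_n(t,0)\Big\|_p\le Ce^{2\delta N+\Psi(t)} .
\]
\end{proposition}

The Bernstein--Walsh theorem \cite[Chapter IV]{Walsh} states that a function holomorphic near a compact
set with connected complement is approximated on that set at a geometric rate by polynomials. Applied
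to $\overline\cO$, it gives $q_0\in(0,1)$ and polynomials $P_N=\sum_{n\le N}c_{N,n}z^n$ with
\[
\sup_{z\in\cO}\big|P_N(z)-(1-z)^{-1}\big|\le Cq_0^N .
\]
Since $0\in\cO$, we may assume that $P_N(0)=1$, and $c_{N,n}\to1$ as $N\to\infty$ for each $n$. Put
\[
U_N:=\sum_{n\le N}c_{N,n}\theta^{n/2}u_n(t,0).
\]
Apply Proposition \ref{P:key} to multiples of $P_N-1$ and of $P_N-P_{N-1}$. For
$t^\kappa\le c_0N^{\kappa-1}$ this gives
\begin{equation}\label{E:UN}
\Norm{U_N}_p\le Ce^{2\delta N+\Psi(t)},\qquad
\Norm{U_N-U_{N-1}}_p\le Cq_0^Ne^{2\delta N+\Psi(t)} .
\end{equation}

\begin{proof}[Proof of existence in part (2) of Theorem \ref{T:solv}]
Let $t<T_p$. Choose $\rho'>\rho_p$ with $\Psi(t)=0$, take $c_0=t$, and take $\delta$ with
$q_0e^{2\delta}<1$. By \eqref{E:UN}, $U_N$ converges in $L^p(\Omega)$. Since $c_{N,n}\to1$, the chaos
components of the limit are $\theta^{n/2}u_n(t,0)$. So the limit is the solution.
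\end{proof}

\section{Upper bound of the asymptotics}\label{S:upper}

We begin with an inequality whose constant does not depend on the dimension. For
$h=h_1+ih_2\in\CC^m$, write $Q_p(h)=|h_1|^2+(p-1)|h_2|^2$. Let $Z$ be a standard Gaussian vector in
$\R^m$.

\begin{lemma}\label{L:Gauss}
Let $p>1$ and $0<\gamma_0<1$. Let $F$ be a polynomial on $\CC^m$ with values in a Hilbert space, and
put $X(w)=\E F(w+iZ)$. Let $\mathcal A\subset\R^m$ be closed with $\mathbb P(Z\in\mathcal A)\ge1/2$.
Suppose that
\[
\Norm{F(w+iw'+h)}\le B\exp\Big(\frac{\gamma_0Q_p(h)}{2(p-1)}\Big)
\qquad\text{for all }w,w'\in\mathcal A,\ h\in\CC^m .
\]
Then $(\E\Norm{X(Z)}^p)^{1/p}\le C(p,\gamma_0)B$.
\end{lemma}

\begin{proof}
Let $\Delta(w)=\operatorname{dist}(w,\mathcal A)$. The Gaussian isoperimetric inequality \cite{Borell}
gives $\mathbb P(\Delta(Z)>y)\le e^{-y^2/2}$. Hence $\E e^{c\Delta(Z)^2/2}\le1/(1-c)$ for $0<c<1$.
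Shifting the contour in the Gaussian integral gives, for every $k\in\R^m$,
\[
X(w)=\E\big[F(w-k+iZ)\,e^{|k|^2/2-ik\cdot Z}\big].
\]
Write $w=w_0+h_1$ with $w_0\in\mathcal A$ and $|h_1|=\Delta(w)$, and choose $k=h_1/p$. Then
$w-k=w_0+\frac{p-1}ph_1$. Decomposing $Z$ in the same way as $w$, we get
\[
\Norm{X(w)}\le B\exp\Big(\frac{1+\gamma_0(p-1)}{2p^2}\Delta(w)^2\Big)\,\E e^{\gamma_0\Delta(Z)^2/2}.
\]
Raise this to the power $p$ and integrate, noting that $(1+\gamma_0(p-1))/p<1$.
\end{proof}

The next lemma, proved in the appendix, lets us deal with the long range of $R_\lambda$.

\begin{lemma}\label{L:far}
For $\Re\lambda\ge\delta$ one can write $R_\lambda=\sum_{j\in\Z^d}R_{\lambda,j}$, where
$R_{\lambda,j}(\xi)$ is holomorphic in $\lambda$, the convolution kernel of $R_{\lambda,j}$ is
supported in $j+[-1,1]^d$, and $|R_{\lambda,j}(\xi)|\le C_\delta\jp j^{-d-a}|R_\lambda(\xi)|$.
\end{lemma}

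\begin{proof}[Proof of Proposition \ref{P:key}]
Put $g^2=\theta(t/N)^\kappa$, so that $g^2N\le\theta c_0$. By \eqref{E:scaleu}, the variable to be
estimated has the law of $\sum_nc_ng^nu_n(N,0)$. Also
\begin{equation}\label{E:PsiN}
\Psi(t)=\sup_{\sigma\ge0}\Big\{\sigma N-\frac{\sigma^\kappa}{2g^2(p-1)\rho'}\Big\}\ge0 .
\end{equation}
Cauchy's estimate gives $|c_n|\le C^n$. So \eqref{E:crude} covers any bounded range of $N$, and we may
assume that $N\ge N_0$. The parameters $L$, $\ell$ and $N_0$ are chosen in Step 4. Constants written
$C$ or $C_1$ do not depend on them.

\medskip\noindent\textbf{Step 1. Reduction to finite range.}
Let $z_L=\sum_{|j|>L}\jp j^{-d-a}$, which we may assume is at most $1$. Let $\pi$ be the probability
$\pi(j)=\jp j^{-d-a}/z_L$ on $\{j\in\Z^d:|j|>L\}$. Put $R^0_\lambda=\sum_{|j|\le L}R_{\lambda,j}$, and
$R^j_\lambda=R_{\lambda,j}/\pi(j)$ for $|j|>L$. Then
$R_\lambda=R_\lambda^0+\sum_j\pi(j)R^j_\lambda$.

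Given $y=(y_1,\dots,y_N)$ with all $|y_k|>L$, let $\mathbf R_\lambda$ be the matrix indexed by
$0,\dots,N$ that has $R_\lambda^0$ on the diagonal, $R_\lambda^{y_k}$ in position $(k-1,k)$, and zeros
elsewhere. By Lemma \ref{L:far}, for $\Re\lambda\ge\delta$,
\begin{equation}\label{E:Rmat}
\Norm{\mathbf R_\lambda(\xi)-R_\lambda(\xi)I}\le Cz_L|R_\lambda(\xi)| .
\end{equation}
Let $\mathbf 1=(1,\dots,1)^{T}$, let $[\,\cdot\,]_0$ denote the $0$th component, and define
\begin{equation}\label{E:fy}
f_n^y(x):=\frac1{2\pi i}\int_{\Re\lambda=\sigma}e^{\lambda N}
\big[(\mathbf R_\lambda M)^n\mathbf 1\big]_0(x)\frac{\ud\lambda}\lambda ,\qquad
X(x):=\sum_{n=1}^Nc_ng^nI_n(f_n^y(x)).
\end{equation}
Here
$(\mathbf R_\lambda M)^n\mathbf 1(x)=e^{-i\eta_n\cdot x}\mathbf R_\lambda(-\eta_n)\cdots\mathbf R_\lambda(-\eta_1)\mathbf 1$.
By Cauchy's theorem and \eqref{E:symbol}, $f_n^y$ does not depend on $\sigma\ge\delta$. As in Section
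\ref{S:exist}, it is bounded in $\cH^{\otimes n}$ uniformly in $y$.

Each monomial in the matrix product contains each $y_k$ at most once. So if the $y_k$ are independent
with law $\pi$, the average of $f_n^y(x)$ is $f_n(N,x)$ for $n\le N$. By Minkowski's inequality, it
suffices to bound $\Norm{X(0)}_p$ uniformly in $y$. We now fix $y$.

For $x\in\square=[0,1]^d$, the convolutions in $[(\mathbf R_\lambda M)^n\mathbf 1]_0(x)$ involve only
points within distance $C_LN$ of one of the points $-(y_1+\dots+y_k)$, $0\le k\le N$. Choose a smooth
$\chi$ equal to $1$ near all these points, with $\Norm\chi_{C^1}\le C$, and supported in a union
$\mathcal U$ of at most $C_LN^{d+1}$ unit cubes. For $x\in\square$ we may replace $\mathbf 1$ by
$\chi\mathbf 1$ in \eqref{E:fy}. Note that $\Norm{\chi\mathbf 1}_{H^s}\le C_LN^{d+1}$.

\medskip\noindent\textbf{Step 2. Separation of the high frequencies.}
Write $\cH=\cH'\oplus\cH''$ according to $D_\ell$ and its complement. The restrictions $W'$ and $W''$
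of $W$ are independent. Let $\cF$ be the sum of the chaoses of $W''$ of order at most $N$, with Hilbert
norm $\|\sum_kZ_k\|_\cF^2=\sum_kp^k\Norm{Z_k}_2^2$. By \eqref{E:Nelson} this norm dominates the $L^p$
norm. We regard $X(x)$ as an $\cF$-valued function of $W'$. Then $\Xi(x):=\Norm{X(x)}_\cF$ is a
stationary field, and $\Norm{X(0)}_p\le\Norm{\Xi(0)}_p$.

Translations of $W''$ act unitarily on $\cF$. Translating $W''$ back by $x$ turns $X(x)$ into a variable
$\tilde X(x)$ with the same $\cF$-norm. In its kernels, $e^{-i\eta_n\cdot x}$ is replaced by
$e^{-i\eta'\cdot x}$, where $\eta'=\sum_k\xi_k1_{D_\ell}(\xi_k)$ satisfies $|\eta'|\le N\ell$. Let
$\phi$ be a Schwartz function with $\hat\phi=1$ on the unit ball. Then
$X(0)=\int(N\ell)^d\phi(N\ell x)\tilde X(x)\,\ud x$. Splitting this integral over unit cubes and using
stationarity, we get
\begin{equation}\label{E:Bern}
\Norm{X(0)}_p\le C(N\ell)^d\big(\E\Norm X_{\mathcal X}^p\big)^{1/p},\qquad
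\mathcal X:=L^2(\square;\cF).
\end{equation}

\medskip\noindent\textbf{Step 3. Reduction to a deterministic estimate.}
For $h\in\cH'$ let $F(h)=\E'[X\mathcal E(h)]\in\mathcal X$, where $\E'$ averages over $W'$ only. This
operation sends the Wick product $I_n(k_1\otimes\dots\otimes k_n)=W(k_1)\diamond\dots\diamond W(k_n)$ to
the Wick product of the variables $[h,k_j]+W(k_j1_{D_\ell^c})$. Let
$\mathbf a:\cH''\otimes\cF\to\cF$ send $k\otimes Y$ to $W(k)\diamond Y$, with the chaos of order $N+1$
discarded. Symmetrization is a contraction, so $\Norm{\mathbf a}\le\sqrt{pN}$. On
$H^s(\R^d;\CC^{N+1}\otimes\cF)$ define
\[
\mathbf K_\lambda(V):=g\,\mathbf R_\lambda V+g\,\mathbf a\,\mathbf R_\lambda M_\ell .
\]
Since $\Phi$ has degree at most $N$, no chaos is actually discarded in the formula
\begin{equation}\label{E:F}
F(h)=\frac1{2\pi i}\int_{\Re\lambda=\sigma}e^{\lambda N}
\big[\Phi(\mathbf K_\lambda(V_h))\chi\mathbf 1\big]_0\Big|_\square\,\frac{\ud\lambda}\lambda,
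\qquad\sigma\ge\delta,
\end{equation}
which therefore follows from \eqref{E:fy}. By Step 1, the right side does not change if $V_h$ is
modified where $\chi\ne1$.

Take a real orthonormal basis of $\cH'$, and identify the span of its first $m$ vectors with $\CC^m$.
Let $X_m(w)$ be the conditional expectation of $X$ given that the first $m$ coordinates of $W'$ equal
$w\in\R^m$. The Hermite polynomials satisfy $H_n(w)=\E(w+iZ)^n$ and
$\E[H_n(Z)e^{hZ-h^2/2}]=h^n$. Hence $X_m(w)=\E F(w+iZ)$. By martingale convergence it suffices to bound
$X_m$ in $L^p$, uniformly in $m$. We shall use Lemma \ref{L:Gauss} with
\[
\mathcal A:=\{w\in\R^m:\Norm{V_w}_{C^1(\mathcal U)}\le N^{1/4}\}.
\]
The derivatives of $V_Z$ of order at most two are Gaussian with variance at most $C_\ell$. Fix
$k>4(d+1)$. The embedding $W^{2,k}\subset C^1$ on each cube gives
$\E\Norm{V_Z}_{C^1(\mathcal U)}^k\le C_{L,\ell}N^{d+1}$. So $\mathbb P(Z\in\mathcal A)\ge1/2$ for large
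$N$, uniformly in $m$ and $y$.

Put $\gamma_0=\rho''/\rho'<1$. We claim that, for $w,w'\in\mathcal A$ and $h\in\CC^m$,
\begin{equation}\label{E:claim}
\Norm{F(w+iw'+h)}_{\mathcal X}\le C_LN^{d+1}\exp\Big(\delta N+\Psi(t)+\frac{\gamma_0Q_p(h)}{2(p-1)}\Big).
\end{equation}
The proposition follows from \eqref{E:claim}, Lemma \ref{L:Gauss} and \eqref{E:Bern}, since the powers
of $N$ are absorbed by $e^{\delta N}$.

\medskip\noindent\textbf{Step 4. Proof of \eqref{E:claim}.}
In \eqref{E:F} we may use $\mathbf K_\lambda:=\mathbf K_\lambda(V_h+\chi V_{w+iw'})$. Recall that
$g\sqrt N\le C$. From \eqref{E:symbol}, \eqref{E:mult}, \eqref{E:Rmat} and Lemma \ref{L:op} we get, for
$\Re\lambda\ge\delta$,
\begin{align}
\Norm{\mathbf K_\lambda}_\lambda&\le C|\lambda|^{-\varepsilon}(1+\Norm{gh}),\label{E:K1}\\
\Norm{\mathbf K_\lambda-K_\lambda(gh)\otimes I}_\lambda&\le C\big(z_L\Norm{gh}+N^{-1/4}+\omega_\ell\big).\label{E:K2}
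\end{align}
Take $\sigma=\delta$ in \eqref{E:F}, and use \eqref{E:K1} and $|c_n|\le C^n$. This gives
\[
\Norm{F(w+iw'+h)}_{\mathcal X}\le C_LN^{d+1}\big(C_1(1+\Norm{gh})\big)^N .
\]
On the other hand, $Q_p(h)\ge N\Norm{gh}^2/C$. So \eqref{E:claim} holds whenever $\Norm{gh}\ge B_0$,
for a constant $B_0$ that does not depend on $L$ or $\ell$.

Now fix $L$ and $\ell$, and then $N_0$, so that the right side of \eqref{E:K2} is at most $1/(2C_0)$
when $\Norm{gh}\le B_0$ and $N\ge N_0$. We also take $N_0$ large enough for Step 3. For
$\Norm{gh}\le B_0$, put
\[
\sigma_0=(\rho''Q_p(gh))^{1/\kappa},\qquad\sigma=\sigma_0+\delta .
\]
Let $\Re\lambda=\sigma$. Lemma \ref{L:res} applies to $K_\lambda(gh)$, and tensoring with the identity
of a Hilbert space does not change norms. By \eqref{E:K2},
$\Norm{(z-\mathbf K_\lambda)^{-1}}_\lambda\le2C_0$ for all $z\notin\cO$. Since $\Phi(0)=0$,
\[
\Phi(\mathbf K_\lambda)=\frac{\mathbf K_\lambda}{2\pi i}\oint_{\partial\cO}\frac{\Phi(z)}z(z-\mathbf K_\lambda)^{-1}\ud z .
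\]
With \eqref{E:K1} this gives $\Norm{\Phi(\mathbf K_\lambda)}_\lambda\le C|\lambda|^{-\varepsilon}$. By
\eqref{E:F}, the left side of \eqref{E:claim} is at most $C_LN^{d+1}e^{\delta N+\sigma_0N}$. Finally,
\eqref{E:PsiN} gives
\[
\sigma_0N\le\Psi(t)+\frac{\sigma_0^\kappa}{2g^2(p-1)\rho'}=\Psi(t)+\frac{\gamma_0Q_p(h)}{2(p-1)} .\qedhere
\]
\end{proof}

Since $p\mapsto\rho_p$ is continuous on the compact interval $[p_0,\infty]$, it suffices to prove
\eqref{E:asym} along sequences of pairs $(p,t)$ for which $t_p\to\infty$ and $p$ converges to some
$p_*\in(1,\infty]$.

\begin{proof}[Proof of the upper bounds in Theorem \ref{T:asym}]
First fix $p$. Take $c_0=1$ and $N_1=\lceil t^\beta\rceil$, so that \eqref{E:UN} holds for $N\ge N_1$.
For small $\delta$, the sequence $U_N$ converges in $L^p(\Omega)$, and its limit is $u(t,0)$ by
uniqueness. Summing \eqref{E:UN} gives $\Norm{u(t,0)}_p\le Ce^{2\delta N_1+\Psi(t)}$. Let $t\to\infty$,
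then $\delta\downarrow0$, then $\rho'\downarrow\rho_p$. We obtain
\begin{equation}\label{E:upper}
\limsup_{t\to\infty}t_p^{-\beta}\log\Norm{u(t,0)}_p\le\mathcal C(\rho_p).
\end{equation}
For varying $p$ we use L\^e's comparison \cite{Le}. Let $1<q<p_*$. For $p\ge q$, \eqref{E:Nelson} and
\eqref{E:scaleu} give $\Norm{u(t,0)}_p\le\Norm{u(t',0)}_q$, where $(q-1)^{1/\kappa}t'=t_p$. Apply
\eqref{E:upper} with exponent $q$, and let $q\uparrow p_*$. This is the upper bound in \eqref{E:asym}.

Finally, \eqref{E:upper} gives $\limsup t^{-\beta}\log\E|u(t,0)|\le\mathcal C((p-1)\rho_p)$ for every
$p>1$. Let $p\downarrow1$.
\end{proof}

\section{Lower bound of the asymptotics}\label{S:lower}

A complex eigenvalue need not be excited by the constant initial condition, and contributions of
different eigenvalues may cancel. The next lemma deals with both difficulties.

\begin{lemma}\label{L:growth}
Let $h_0\in\cH_0$ and $\Lambda(h_0)>1$. There is $h\in\cH_0$, arbitrarily close to $h_0$, with the
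following property. For some $\phi\in C_c^\infty(\R^d)$ and $c,L>0$, every interval $[T_0,T_0+L]$ with
$T_0$ large contains a time $T$ such that
\begin{equation}\label{E:growth}
\Big|\int v_h(T,x)\phi(x)\ud x\Big|\ge ce^T .
\end{equation}
If $h_0$ is real, or imaginary, then $h$ can be chosen of the same kind.
\end{lemma}

\begin{proof}
We work on $L^2(\R^d)$. For $h\in\cH_0$, the operator $K_\lambda(h)=R_\lambda V_h$ is compact there. By
\eqref{E:symbol} its norm is $O(|\lambda|^{-b/2})$ in each half-plane $\Re\lambda\ge\delta$. So
$(1-K_\lambda(h))^{-1}$ is meromorphic, and its poles are the points of $\Sigma(h)$. Put
$w_h(\lambda)=(1-K_\lambda(h))^{-1}R_\lambda V_h\in L^2$. For large $\sigma$, summing \eqref{E:Fn} over
$n$ gives
\begin{equation}\label{E:inv}
v_h(T,\cdot)-1=\frac1{2\pi i}\int_{\Re\lambda=\sigma}e^{\lambda T}w_h(\lambda)\frac{\ud\lambda}\lambda .
\end{equation}

Take $\lambda_0\in\Sigma(h_0)$ with $\Re\lambda_0>1$. Let $\Gamma\subset\{\Re\lambda>1\}$ be a circle
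around $\lambda_0$ whose closed disc contains no other point of $\Sigma(h_0)$. Consider $h=h_0+zk$,
where $k\in\cH_0$ is real, and $z$ is imaginary if $h_0$ is imaginary and real otherwise. We claim
that, for some $k$, there are arbitrarily small $z$ such that $w_h$ has a pole inside $\Gamma$.

Suppose not. Then $\oint_\Gamma(\lambda-\lambda_0)^jw_{h_0+zk}(\lambda)\ud\lambda=0$ for every $k$, all
$j\ge0$ and all small $z$. In particular $w_{h_0}$ is holomorphic at $\lambda_0$. Differentiating at
$z=0$, we see that
\[
(1-K_\lambda(h_0))^{-1}R_\lambda\big(V_k(1+w_{h_0}(\lambda))\big)
\]
is holomorphic at $\lambda_0$ as well. Let $B\ne0$ be the leading Laurent coefficient of
$(1-K_\lambda(h_0))^{-1}$ at $\lambda_0$, and put $w=w_{h_0}(\lambda_0)$. By linearity in $k$,
\begin{equation}\label{E:B}
BR_{\lambda_0}\big(V_k(1+w)\big)=0\qquad\text{for all }k\in\cH_0 .
\end{equation}
We have $w=R_{\lambda_0}(V_{h_0}+V_{h_0}w)$, and $\hat V_{h_0}$ is integrable and supported in some
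ball $B(0,\ell)$. Hence
\[
\Norm{\hat w1_{|\xi|>y}}_{L^2}\le Cy^{-a}\Norm{\hat w1_{|\xi|>y-\ell}}_{L^2}\qquad\text{for }y>\ell .
\]
So these tails decay faster than any exponential, and $w$ is bounded and real analytic. As $w\in L^2$,
the function $1+w$ is not identically zero. It is therefore nonzero almost everywhere. The $V_k$ are
dense in $L^2$ because $\varphi>0$ almost everywhere. Hence the functions $V_k(1+w)$ are dense too.
Since $R_{\lambda_0}$ has dense range, \eqref{E:B} forces $B=0$. This contradiction proves the claim.

Fix such an $h$. Choose $\phi$ so that $\int w_h(\lambda)\phi\,\ud x$ has a pole inside $\Gamma$, and
let $\sigma_1>1$ be the largest real part of a pole of this function. Move the contour in
\eqref{E:inv} to a line in $0<\Re\lambda<1$ that is free of poles. The residues give
\[
\int v_h(T,x)\phi(x)\ud x=T^je^{\sigma_1T}\big(P(T)+o(1)\big)
\]
for some $j\ge0$, where $P$ is a nonzero finite sum of terms $c_le^{i\tau_lT}$ with $\tau_l\in\R$. The
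mean of $|P|^2$ over $[T_0,T_0+L]$ tends to $\sum_l|c_l|^2>0$ as $L\to\infty$, uniformly in $T_0$. This
proves \eqref{E:growth}.
\end{proof}

Let $h$ be as in the lemma, and call $T$ \emph{good} if \eqref{E:growth} holds. A Gaussian computation
gives $\Norm{\mathcal E(k)}_{p/(p-1)}=\exp\big(Q_p(k)/(2(p-1))\big)$. Apply H\"older's inequality to
\eqref{E:S} with $k=\theta^{-1/2}h^{(T/t)}$, and use \eqref{E:scale} and stationarity. If there is an
$L^p(\Omega)$-solution at time $t$, we obtain
\begin{equation}\label{E:lower}
\log\Norm{u(t,0)}_p\ge\log\sup_x|v_h(T,x)|-\frac{T^\kappa Q_p(h)}{2\theta(p-1)t^\kappa}
\ge T-\frac{T^\kappa Q_p(h)}{2\theta(p-1)t^\kappa}-C_h
\end{equation}
for all good $T$. If $h$ is imaginary, then $|\mathcal E(k)|=e^{\Norm k^2/2}$. In that case
\eqref{E:lower} also holds for the $L^1$ norm, with $\Norm h^2$ in place of $Q_p(h)/(p-1)$.

Let $p_*\in(1,\infty]$ and $0<\rho'<\rho_{p_*}$. By \eqref{E:rhop} and scaling, there is $h_0\in\cH_0$
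with $\Lambda(h_0)>1$ and $Q_{p_*}(h_0)<1/\rho'$. If $p_*=\infty$, this means that $h_0$ is real and
$\Norm{h_0}^2<1/\rho'$. So we can choose $h$ in \eqref{E:lower} with
\begin{equation}\label{E:choice}
Q_p(h)\le1/\rho'\qquad\text{for all $p$ close to }p_* .
\end{equation}

\begin{proof}[Proof of nonexistence in Theorem \ref{T:solv}]
Take $p_*=p$. If $\kappa<1$, the right side of \eqref{E:lower} is unbounded in $T$. The same is true if
$\kappa=1$, $t>T_p$ and $\rho'$ is close to $\rho_p$. So there is no solution in these cases.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T:asym}]
The function $T\mapsto T-T^\kappa/(2\theta\rho't_p^\kappa)$ has maximum $\mathcal C(\rho')t_p^\beta$.
Its maximizer $T_*$ tends to infinity with $t_p$, and its derivative is at most $1$. Take a good
$T\in[T_*-L,T_*]$. By \eqref{E:lower} and \eqref{E:choice},
\[
\log\Norm{u(t,0)}_p\ge\mathcal C(\rho')t_p^\beta-L-C_h .
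\]
Letting $\rho'\uparrow\rho_{p_*}$ completes the proof of \eqref{E:asym}.

We turn to the first absolute moment. If $\bar\rho=0$, use $\E|u|\ge\E u=1$. Otherwise take
$p_n\downarrow1$ and $h_n$ with $\Lambda(h_n)=1$ and $Q_{p_n}(h_n)/(p_n-1)\to1/\bar\rho$. The real parts
of $h_n$ tend to zero. Lemma \ref{L:compact} gives an imaginary $k$ with $\Lambda(k)\ge1$ and
$\Norm k^2\le1/\bar\rho$. Let $\rho'<\bar\rho$. Scaling, truncation and Lemma \ref{L:spec} give an
imaginary $h_0\in\cH_0$ with $\Lambda(h_0)>1$ and $\Norm{h_0}^2<1/\rho'$. Now argue as above with the
$L^1$ form of \eqref{E:lower}.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{T:const}]
Suppose that $b+r>1$ and $\bar\rho=0$. For imaginary $k\ne0$ we have
$(p-1)\rho_p\ge\Lambda(k)^\kappa/\Norm k^2$, so $\Sigma(k)$ is empty. Since $\rho_\infty>0$, Lemma
\ref{L:growth} provides a real $h$ and a function $\phi$ that satisfy \eqref{E:growth}. Put
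$E_T(z)=\int v_{zh}(T,x)\phi(x)\ud x$. By \eqref{E:order}, this is an entire function of order at most
$1/(b+r)<1$. For such a function, $\log|E_T|$ is bounded in a half-plane by the Poisson integral of
its boundary values \cite[Section 6.5]{Boas}. Thus
\[
\frac1T\log|E_T(1)|\le\frac1\pi\int_\R\frac{\log^+|E_T(iy)|}T\,\frac{\ud y}{1+y^2}.
\]
For each real $y$, the set $\Sigma(iyh)$ is empty. So \eqref{E:inv} holds for $iyh$ with every
$\sigma>0$, and $T^{-1}\log^+|E_T(iy)|\to0$ as $T\to\infty$. For $T\ge1$ this quantity is at most
$C(1+|y|^{1/(b+r)})$ by \eqref{E:order}. Dominated convergence gives
$\limsup T^{-1}\log|E_T(1)|\le0$, which contradicts \eqref{E:growth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:wave}]
Here $\kappa=4-\alpha$. If $\alpha<3$ and $d\ge2$, then $\kappa>1$ and $\alpha+(\alpha-d)_+<4$. So
Assumption \ref{A:Noise} holds, and Theorems \ref{T:solv} and \ref{T:asym} apply.

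Let $\alpha\ge3$. Assumption \ref{A:Noise} was not used in \eqref{E:scale}, in Lemma \ref{L:growth} or
in \eqref{E:lower}. Nor was it used in Section \ref{SS:const} to construct a real element of $\cH_0$
with $1\in\Sigma$. Hence \eqref{E:lower} holds for some $h$. Since $\kappa\le1$, its right side is
unbounded in $T$ once $t$ is large. So there is no solution at such times.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:far}]
Take $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_j\chi(\cdot-j)=1$. Multiplying the kernel of $R_\lambda$
by $\chi(\cdot-j)$ gives the multiplier
\begin{equation}\label{E:Rj}
R_{\lambda,j}(\xi)=(2\pi)^{-d}\int R_\lambda(\zeta)\hat\chi(\xi-\zeta)e^{-ij\cdot(\xi-\zeta)}\ud\zeta .
\end{equation}
Only the bound remains to be proved. By \eqref{E:symbol},
$|\lambda^b+A(\zeta)|\ge c_\delta\jp\zeta^{a/2}$. Since $a-1\le a/2$, we also have
$|A(\xi)-A(\zeta)|\le C\jp{\xi-\zeta}^2\jp\zeta^{a/2}$. Therefore
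\begin{equation}\label{E:temp}
|R_\lambda(\zeta)|\le C\jp{\xi-\zeta}^2|R_\lambda(\xi)| .
\end{equation}
The same lower bound and $|\partial^kA(\zeta)|\le C|\zeta|^{a-|k|}$ give, for every multi-index $k$,
\[
|\partial^kR_\lambda(\zeta)|\le C|R_\lambda(\zeta)|\quad(|\zeta|\ge1),\qquad
|\partial^k(R_\lambda(\zeta)-R_\lambda(0))|\le C|\zeta|^{a-|k|}|R_\lambda(\zeta)|\quad(0<|\zeta|\le2).
\]
Let $(\chi_n)_{n\ge0}$ be a smooth dyadic partition of unity on $0<|\zeta|\le1$, with $\chi_n$ supported
in $2^{-n-1}\le|\zeta|\le2^{-n+1}$. Write
\[
R_\lambda=\tilde R_\lambda+\sum_{n\ge0}(R_\lambda-R_\lambda(0))\chi_n .
\]
The function $\tilde R_\lambda$ is smooth, and each of its derivatives is bounded by $C|R_\lambda|$.
Insert each term in \eqref{E:Rj} and integrate by parts up to $d+3$ times, using \eqref{E:temp} and the
rapid decay of $\hat\chi$ and its derivatives. This gives
\[
|R_{\lambda,j}(\xi)|\le C|R_\lambda(\xi)|\Big(\jp j^{-d-3}+\sum_{n\ge0}2^{-n(d+a)}\jp{2^{-n}j}^{-d-3}\Big)
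\le C\jp j^{-d-a}|R_\lambda(\xi)| .\qedhere
\]
\end{proof}

\end{document}
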